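# Exact Long-Time Dynamics of Tunneling Centers in Metallic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tunneling center in a metal is studied to all orders in direct tunneling, electron-assisted tunneling, screening and asymmetry, for a Lorentzian conduction band. Besides its intrinsic relaxation modes, the equilibrium correlation function of the center contains terms that decay at multiples of $2\pi T$. We obtain their amplitudes exactly, by inverting a finite matrix of imaginary-time Green's functions. This extends the Shiba relation to finite temperature and to centers with assisted tunneling. It follows that, for almost all couplings, the asymptotic decay rate cannot exceed $2\pi k_BT/\hbar$. We prove that the bound is attained at weak coupling and low temperature. The zeros of the determinant of the same matrix mark temperatures at which an intrinsic rate equals $2\pi T$.

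## I. INTRODUCTION

An atom in a metallic glass, or a hydrogen atom trapped in niobium, can tunnel between two neighboring positions. Such a tunneling center (TC) interacts with the conduction electrons in two ways. The electrons screen it, which damps its motion [1]. They can also scatter while it tunnels, which is the assisted process [2]. Neutron scattering probes the correlation function $C(t)$ of its position.

Qureshi [3] calculated the Laplace transform $\hat C(z)$ with both processes present. He used a self-energy of second order in the tunneling amplitudes and a factorized equilibrium state, which extends the dilute bounce gas approximation (DBGA). He found that the relaxation rate divided by $T$ rises steeply on cooling. The DBGA is, however, uncontrolled at long times and low temperatures.

More is known when only screening is present. At $T=0$ the Shiba relation fixes the $1/t^2$ tail of $C(t)$ through the static susceptibility [4]. Horner [5] extended this to leading order at low temperature. Integrability gives further results at $T=0$ [6], and renormalization group methods give finite-temperature rates near the Toulouse point [7]. With assisted tunneling there are solutions on special lines [8] and numerical results [9]. A tail $e^{-2\pi Tt}$ is familiar from the damped harmonic oscillator [10]. We know of no exact expression for its amplitude in a TC with general couplings, at temperatures comparable to the relaxation rates.

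In this paper we derive that expression, and those for all higher thermal terms (Theorem 2). We then prove a bound on the decay rate of $C(t)$ (Theorem 3) and show that it is sharp (Theorem 4). A bound of order $T$ on the slowest decay rate has been suggested for many-body systems in general [11]. Here it is proved for the position of the TC itself.

Our starting representation is a form of the hierarchical equations of motion [12], and we do not claim it as new. Spectral properties of such hierarchies are studied in Ref. [13], and auxiliary modes for the correlated Gibbs state in Ref. [14]. The idea that an impurity acts as a finite matrix at each Matsubara level comes from the transfer operators of Ref. [15], although we use no integrability.

## II. THE MODEL

We set $\hbar=k_B=1$, $\beta=1/T$ and $\Theta=2\pi T$. The Hamiltonian is $H=H_0+V$, where $H_0$ describes free electrons $c_{pl}(\omega)$ of energy $\omega$, spin $p$ and partial wave $l=\pm$. The TC is a pseudo-spin $\sigma$ coupled to the orbitals

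$$\psi_{pl}=\int d\omega\,\sqrt{\rho(\omega)}\,c_{pl}(\omega),\qquad \rho(\omega)=\frac{D/\pi}{\omega^2+D^2},$$

through

$$V=\frac{\epsilon}{2}\sigma_z+\frac{\Delta_0}{2}\sigma_x+J\sigma_zO+J_1\sum_p\left(\sigma_+\psi^\dagger_{p-}\psi_{p+}+\text{h.c.}\right).\tag{1}$$

Here $O=\sum_p(\psi^\dagger_{p+}\psi_{p+}-\psi^\dagger_{p-}\psi_{p-})$. This is the model of Ref. [3] with a Lorentzian in place of the sharp cutoff. The assisted amplitude is $J_1$, and the usual screening constant is $K=(8/\pi^2)\arctan^2(J/D)$. We assume throughout that $0<\Theta<D$ and that $2\beta D/\pi$ is not an integer. The last condition excludes accidental coincidences with the cutoff.

Split the orbitals into Majorana operators, $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ with $a=1,\dots,8$. Then $V=\sum_S v_S\otimes\gamma_S$, where the $v_S$ are $2\times2$ matrices and $\gamma_S$ is a product of an even number of distinct $\gamma_a$. Theorems 1 and 2 hold for every self-adjoint $V$ of this form. We call polynomials in $\sigma$ and the $\gamma_a$ *local*.

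Let $A(t)$ denote evolution under $H_0$ and $\alpha_t(A)$ evolution under $H$. The corresponding thermal averages are $\langle\cdot\rangle_0$ and $\langle\cdot\rangle$. The quantity of interest is $C(t)=\langle\alpha_t(\sigma_z)\sigma_z\rangle$. We use the convergent expansion [16]

$$\langle X\rangle=\frac{\langle XU\rangle_0}{\langle U\rangle_0},\qquad U=\sum_n(-1)^n\int_{0\le\tau_1\le\dots\le\tau_n\le\beta}V(i\tau_1)\cdots V(i\tau_n).\tag{2}$$

We also use the fact that free averages of products of $\gamma$'s, ordered in imaginary time as in (2), have modulus at most one [16].

The free propagator is $\langle\gamma_a(t)\gamma_b\rangle_0=\delta_{ab}\,g(t)$, with $g(t)=\int d\omega\,\rho(\omega)[1+\tanh(\beta\omega/2)]e^{-i\omega t}$. Contour integration gives, for $\operatorname{Re}t\ge0$ and $-\beta\le\operatorname{Im}t\le0$,

$$g(t)=(1-i\theta)e^{-Dt}+i\sum_{k\ge1}c_ke^{-\nu_kt},\qquad c_k=\frac{4TD}{\nu_k^2-D^2}.\tag{3}$$

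Here $\nu_k=(2k-1)\pi T$ and $\theta=\tan(\beta D/2)$. For real $t$ we have $\operatorname{Re}g(t)=e^{-D|t|}$.

**Exact resolvent.** Introduce auxiliary fermions $d_a$ and $b_{ak}$ with vacuum $\Omega$, and define

$$N=D\sum_a d_a^\dagger d_a+\sum_{a,k}\nu_kb_{ak}^\dagger b_{ak},$$

$$\phi_a^-(t)=e^{-Dt}d_a+\sum_k\sqrt{ic_k}\,e^{-\nu_kt}b_{ak},\qquad \phi_a^+(z)=(1-i\theta)e^{Dz}d_a^\dagger+\sum_k\sqrt{ic_k}\,e^{\nu_kz}b_{ak}^\dagger .$$

Since $\sum|c_k|<\infty$, the $\phi^\pm$ are uniformly bounded for $t\ge0$ and $\operatorname{Re}z\le0$. They satisfy $\{\phi_a^-(t),\phi_b^+(z)\}=\delta_{ab}\,g(t-z)$.

Let $\mathcal H$ be the space of $2\times2$ matrices $X$ tensored with the auxiliary Fock space. Put $L_a=\phi_a^-(0)+\phi_a^+(0)$ and $\bar L_a=L_a-2d_a^\dagger$, and define

$$\mathcal L(X\otimes f)=-X\otimes Nf-i\sum_S\left(v_SX\otimes L_Sf-Xv_S\otimes\bar L_Sf\right).\tag{4}$$

A *future* polynomial is one in $\sigma$ and the $\gamma_a(t)$ with $t\ge0$. A *past* polynomial is one in $\sigma$ and the $\gamma_a(z)$ with $\operatorname{Re}z\le0$ and $0\le\operatorname{Im}z\le\beta$, ordered as in (2). We expand each in monomials that are Wick ordered with respect to $\langle\cdot\rangle_0$, and assign

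$$v\otimes{:}\gamma(t_1)\cdots\gamma(t_n){:}\ \mapsto\ (A|=\operatorname{tr}(v\,\cdot)\otimes\langle\Omega|\phi^-(t_1)\cdots\phi^-(t_n),$$

$$v\otimes{:}\gamma(z_1)\cdots\gamma(z_n){:}\ \mapsto\ |F)=\tfrac12v\otimes\phi^+(z_1)\cdots\phi^+(z_n)|\Omega\rangle .$$

Wick's theorem then reads $\langle AF\rangle_0=(A|F)$. An ordinary product of $m$ fields is mapped to a vector of norm at most $(\text{const})^m$. Hence the series $|B_\beta)=|BU)/\langle U\rangle_0$ converges in $\mathcal H$.

**Theorem 1.** *Let $A$ be a future polynomial and $B$ a past polynomial with real times. For $t\ge0$,*

$$\langle\alpha_t(A)B\rangle=(A|e^{t\mathcal L}|B_\beta).\tag{5}$$

*In particular, $\hat C(z)=(\sigma_z|(z-\mathcal L)^{-1}|\sigma_{z\beta})$ is meromorphic in the whole plane.*

*Proof.* Free evolution gives $(A(t)|=(A|e^{-tN}$. Multiplying $A$ on the right by $\gamma_a$ either adds a field or contracts one with value $g(t_j)$. Thus $(A\gamma_a|=(A|L_a$.

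On the left the contraction is $g(t_j)^*=2e^{-Dt_j}-g(t_j)$. Thus $(\gamma_aA|=(-1)^n(A|\bar L_a$ for $A$ of degree $n$. Operators with different $a$ anticommute, so for even $S$

$$(A\gamma_S|=(A|L_S,\qquad(\gamma_SA|=(A|\bar L_S.$$

The nested-commutator series for $\alpha_t(A)$ is therefore mapped, term by term, onto the Dyson series for $(A|e^{t\mathcal L}$. Together with (2), this gives (5).

The operator $N\ge0$ has compact resolvent, and $\mathcal L+N$ is bounded. Hence $\mathcal L$ has compact resolvent and $e^{t\mathcal L}$ is compact for $t>0$. For any $r$ there are then finitely many eigenvalues with $\operatorname{Re}z\ge-r$, and their contributions give $e^{t\mathcal L}$ up to $O(e^{-rt})$ [17]. ∎

**Thermal and intrinsic modes.** For a finite set $I$ of modes $j=(a,k)$, let $\nu_I$ be the sum of their frequencies. Define

$$(\ell_I|=\operatorname{tr}\otimes\langle\Omega|\prod_{j\in I}b_j .$$

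This vector is annihilated by every $d_a^\dagger$, so $(\ell_I|L_S=(\ell_I|\bar L_S$. By cyclicity of the trace the sum in (4) drops out, and

$$(\ell_I|\mathcal L=-\nu_I(\ell_I|\tag{6}$$

for all couplings. We call the $-\nu_I$ *thermal* eigenvalues.

The common kernel $\mathcal H_0$ of the $(\ell_I|$ is invariant under $\mathcal L$. We call the eigenvalues of $\mathcal L$ on $\mathcal H_0$ *intrinsic*. They are the relaxation exponents in the usual sense. For example, the response function $\chi(t)=i\langle[\alpha_t(\sigma_z),\sigma_z]\rangle$ contains only intrinsic exponents, because a commutator with $\sigma_z$ has zero trace.

Finally, $\mathcal L$ conserves fermion parity. The thermal exponents that can appear in $C(t)$ are therefore $0,-\Theta,-2\Theta,\dots$

## III. RESULT

Let $\gamma_a^\tau=\gamma_a(-i\tau)$, and let $\langle\mathcal T\cdots\rangle$ denote the usual interacting Matsubara average, with local operators at $\tau=0$. For $j=(a,k)$ define

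$$x_j=\sqrt{DT}\int_0^\beta d\tau\,e^{-i\nu_k\tau}\gamma_a^\tau,\qquad y_j=\sqrt{DT}\int_0^\beta d\tau\,e^{i\nu_k\tau}\gamma_a^\tau .$$

Write $x_I$ and $y_I$ for products in a fixed order. Fix $\lambda=n\pi T$. There are finitely many sets with $\nu_I=\lambda$, and on them we define the matrix

$$M_{II'}=\Big\langle\mathcal T\prod_{j\in I}(x_j+\xi_j)\prod_{j\in I'}(y_j+\tilde\xi_j)\Big\rangle .\tag{7}$$

The $\xi_j,\tilde\xi_j$ are independent Gaussian Grassmann variables whose only contraction is $\langle\xi_j\tilde\xi_{j'}\rangle=i\delta_{jj'}$. Physically, $M$ is the many-electron scattering matrix at Matsubara frequencies.

**Theorem 2.** *Suppose $-\lambda$ is not an intrinsic eigenvalue. Then $M$ is invertible. For local $A$ and $B$, the Laplace transform of $\langle\alpha_t(A)B\rangle$ has at most a simple pole at $-\lambda$, and the coefficient of $e^{-\lambda t}$ is*

$$\boxed{\;R(A,B)=\sum_{I,I'}\langle\mathcal TA\,y_{I'}\rangle\,(M^{-1})_{I'I}\,\langle\mathcal Tx_IB\rangle\;}\tag{8}$$

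The case $\lambda=0$ gives $\langle A\rangle\langle B\rangle$. For $\lambda=\Theta$, the sets $I$ are pairs $a<b$ with $k=1$. With $m_{ab}=i\delta_{ab}+\langle\mathcal Tx_ay_b\rangle$, the coefficient of $e^{-\Theta t}$ in $C(t)$ is

$$\mathcal A=\sum_{a<b,\;c<d}\langle\mathcal T\sigma_zy_cy_d\rangle\,(M^{-1})_{cd,ab}\,\langle\mathcal Tx_ax_b\sigma_z\rangle,\tag{9}$$

$$M_{ab,cd}=m_{ad}m_{bc}-m_{ac}m_{bd}+\langle\mathcal Tx_ax_by_cy_d\rangle_{\rm conn}.$$

Only equilibrium correlators at the lowest Matsubara frequency enter.

*Proof.* Let $\Pi$ be the spectral projector of $\mathcal L$ at $-\lambda$. On $\mathcal H/\mathcal H_0$, $\mathcal L$ is diagonal by (6). The hypothesis therefore implies that $-\lambda$ has no Jordan block, and that the $(\ell_I|$ with $\nu_I=\lambda$ span its left eigenspace. Thus

$$R(A,B)=(A|\Pi|B_\beta)$$

is a bilinear form whose rank is at most the size of $M$. We determine it by testing it on incoming and outgoing electrons.

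*Step 1: test operators.* For $j=(a,k)$ with $\nu_k\le\lambda$, choose finitely many times $s_m>0$ and real numbers $r_m$ such that

$$\sum_mr_me^{-Ds_m}=0,\qquad\sum_mr_me^{\pm\nu_ls_m}=\delta_{lk}\quad\text{for all }\nu_l\le\lambda .\tag{10}$$

This is possible because the exponentials are linearly independent. Put

$$f_j=\sum_mr_m\gamma_a(s_m),\qquad\tilde f_j=\sum_mr_m\gamma_a(-s_m),$$

$$Y_I={:}\prod_{j\in I}f_j{:},\qquad\tilde Y_I={:}\prod_{j\in I}\tilde f_j{:}.$$

We have $\{\gamma_a(t),\gamma_a(t')\}=2e^{-D|t-t'|}$. The first condition in (10) therefore makes $f_j$ anticommute with every $\gamma(t)$ with $t\le0$, and $\tilde f_j$ with every $\gamma(t)$ with $t\ge0$. Since $V$ is even, all commutators in the Dyson series vanish:

$$\alpha_t(Y_I)=Y_I(t),\qquad\alpha_{-t}(\tilde Y_I)=\tilde Y_I(-t)\qquad(t\ge0).\tag{11}$$

*Step 2: evaluation of $R$ on the test operators.* By (11) and stationarity,

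$$\langle\alpha_t(Y_I)B\rangle=\langle Y_I(t)B\rangle,\qquad\langle\alpha_t(A)\tilde Y_{I'}\rangle=\langle A\tilde Y_{I'}(-t)\rangle,$$

$$\langle\alpha_t(Y_I)\tilde Y_{I'}\rangle=\langle Y_I(t/2)\tilde Y_{I'}(-t/2)\rangle .$$

Insert (2), whose fields are the $\gamma^\tau$ with $-\beta\le\tau\le0$, and apply Wick's theorem. The free Matsubara contractions are

$$\langle\mathcal Tx_j\gamma_a^\tau\rangle_0=\frac{-2i\sqrt{DT}}{\nu_k+D}e^{-i\nu_k\tau},\qquad\langle\mathcal Ty_j\gamma_a^\tau\rangle_0=\frac{2i\sqrt{DT}}{\nu_k+D}e^{i\nu_k\tau},$$

$$\langle\mathcal Tx_jy_{j'}\rangle_0=\frac{-2iD\,\delta_{jj'}}{\nu_k+D}.$$

Put $\kappa_j=2\sqrt{DT}/(D-\nu_k)$. Equations (3) and (10) give

$$\begin{aligned}
\langle f_j(t)\gamma_a^\tau\rangle_0&\simeq ic_ke^{-\nu_kt-i\nu_k\tau}=\kappa_je^{-\nu_kt}\langle\mathcal Tx_j\gamma_a^\tau\rangle_0,\\
\langle\tilde f_j(-t)\gamma_a^\tau\rangle_0&\simeq-ic_ke^{-\nu_kt+i\nu_k\tau}=\kappa_je^{-\nu_kt}\langle\mathcal Ty_j\gamma_a^\tau\rangle_0,\\
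\langle f_j(t)\tilde f_{j'}\rangle_0&\simeq ic_k\delta_{jj'}e^{-\nu_kt}=\kappa_j^2e^{-\nu_kt}\left(i\delta_{jj'}+\langle\mathcal Tx_jy_{j'}\rangle_0\right).
\end{aligned}$$

The errors are $O(e^{-\lambda't})$ with $\lambda'>\lambda$, uniformly in $\tau$. There are no contractions within $Y_I$ or within $\tilde Y_{I'}$, and none within $x_I$ or $y_{I'}$.

At order $n$ in $V$, the number of ways to contract the test fields is polynomial in $n$, and the remaining free average is bounded by one. We may therefore sum the leading terms and the errors separately. With $\kappa_I=\prod_{j\in I}\kappa_j$, the result is

$$R(Y_I,B)=\kappa_I\langle\mathcal Tx_IB\rangle,\qquad R(A,\tilde Y_{I'})=\kappa_{I'}\langle\mathcal TAy_{I'}\rangle,\qquad R(Y_I,\tilde Y_{I'})=\kappa_I\kappa_{I'}M_{II'}.\tag{12}$$

*Step 3: invertibility.* By (10), $(Y_I|$ is a nonzero multiple of $(\ell_I|$ plus thermal vectors of higher frequency. The latter are annihilated by $\Pi$. If $M$ were singular, some nontrivial combination $B$ of the $\tilde Y_{I'}$ would therefore satisfy $\Pi|B_\beta)=0$.

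Take $s\ge\max s_m$. The Dyson series for $\alpha_s(\tilde Y_I)$ consists of future polynomials and converges in $\mathcal H$, so (5) applies to it. Hence $\langle\alpha_t(\tilde Y_I)B\rangle$ would contain no term $e^{-\lambda t}$, for any $I$.

On the other hand, (11) gives

$$\langle\alpha_t(\tilde Y_I)\tilde Y_{I'}\rangle=\langle\tilde Y_I(-u)\tilde Y_{I'}(-u-t)\rangle$$

for every $u\ge0$. As $u\to\infty$, the contractions with $U$ vanish, leaving the free average $\langle\tilde Y_I(t)\tilde Y_{I'}\rangle_0$. By (3) and (10), its $e^{-\lambda t}$ coefficient is $\pm\delta_{II'}\prod_{j\in I}ic_k$. This matrix is nonsingular, which is a contradiction.

*Step 4: the rank identity.* Form the matrix of values of $R$ with rows $(Y_I,A)$ and columns $(\tilde Y_{I'},B)$. Its size exceeds the rank of $R$, so its determinant vanishes. Since the block $R(Y,\tilde Y)$ is invertible, this means

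$$R(A,B)=R(A,\tilde Y)\,R(Y,\tilde Y)^{-1}R(Y,B).\tag{13}$$

Inserting (12) gives (8). ∎

The theorem has an immediate consequence: **whenever $\det M=0$, an intrinsic relaxation rate equals $\lambda$ exactly.** This condition involves no analytic continuation.

We next show that the thermal term is almost always present.

**Theorem 3.** *Fix $T$ and $D$. For all $(\epsilon,\Delta_0,J,J_1)$ outside a set of measure zero in $\mathbb R^4$, $-\Theta$ is not intrinsic and $\mathcal A\ne0$. For these couplings and any constant $C_\infty$,*

$$\limsup_{t\to\infty}e^{2\pi Tt}\,|C(t)-C_\infty|>0 .\tag{14}$$

*Proof.* On $\mathcal H_0$, the operator $(\mathcal L+\Theta)(N+1)^{-1}$ is $-1$ plus a compact operator that depends affinely on the couplings. The set where it is singular is thus locally the zero set of an analytic function. It has measure zero unless it is all of $\mathbb R^4$, so one regular point is enough.

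Take $\epsilon=J_1=0$ and $\Delta_0\neq0$. At $J=0$, the kernel of $\mathcal L+\Theta$ in $\mathcal H_0$ is $\sigma_x\otimes\{N=\Theta\}$. Let $P$ project on $\{N=\Theta\}$, and let $O_c=[O(L)+O(\bar L)]/2$. Eliminating the $\sigma_y$ and $\sigma_z$ components in (4) gives the Schur complement

$$-4J^2\,PO_c\,\frac{N-\Theta}{(N-\Theta)^2+\Delta_0^2}\,O_cP+O(J^3).$$

The finite matrix multiplying $J^2$ is meromorphic in $\Delta_0^2$. Because $2\beta D/\pi$ is not an integer, its pole at $\Delta_0^2=-4D^2$ comes only from creating and then annihilating two $d$ quanta. The residue is a nonzero constant times $(1-\theta^2)P$, and $\theta^2\ne1$ for the same reason. So the determinant is not identically zero. For a suitable real $\Delta_0$ and small $J\ne0$, $-\Theta$ is not intrinsic.

The right side of (9) is a ratio of analytic functions of the couplings. At $\epsilon=J_1=0$, expanding each vertex to first order and using $\langle O(t)O\rangle_0=g(t)^2$ gives

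$$\mathcal A=-J^2c_1^2\left[\frac{2\Delta_0\tanh(\beta\Delta_0/2)}{\Delta_0^2+\Theta^2}\right]^2+O(J^3).\tag{15}$$

Hence $\mathcal A$ also vanishes only on a set of measure zero.

If (14) failed, $(z+\Theta)[\hat C(z)-C_\infty/z]$ would tend to zero as $z\downarrow-\Theta$. Its limit is $\mathcal A\neq0$. ∎

Finally, we exhibit a regime in which the thermal term is the slowest one. Set $D=1$ and write

$$V=\tfrac12E\tau_z+J\sum_{a<b}w_{ab}\,i\gamma_a\gamma_b,\qquad E=\sqrt{\epsilon^2+\Delta_0^2}.$$

Here $\tau$ is the pseudo-spin in the eigenbasis of the isolated TC, and $w_{ab}=w^z_{ab}\tau_z+(w^\perp_{ab}\tau_++\text{h.c.})$. With $\mathcal S(\omega)=\int dt\,e^{i\omega t}g(t)^2\ge0$, the golden-rule relaxation rate is

$$\Gamma_1=J^2\sum_{a<b}|w_{ab}^\perp|^2\,[\mathcal S(E)+\mathcal S(-E)].$$

The function $\mathcal S$ is bounded uniformly in $T$, and $\mathcal S(E)\ge2\pi\int_0^Ed\omega\,\rho(\omega)\rho(E-\omega)$. So for $\Delta_0\ne0$, $\Gamma_1$ lies between two positive multiples of $J^2$.

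**Theorem 4.** *Fix $\epsilon$, $\Delta_0\ne0$, the ratio $J_1/J$, and $p>2$. As $J\downarrow0$, uniformly in $T\ge J^p$ with $|\cos(\beta D/2)|\ge\frac12$, every intrinsic eigenvalue satisfies*

$$\operatorname{Re}z\le-\tfrac12\Gamma_1+o(J^2).$$

*If in addition $\Theta\le\Gamma_1/4$ and $J$ is small, then for some $\Gamma>2\pi T$*

$$C(t)=\langle\sigma_z\rangle^2+\mathcal A\,e^{-2\pi Tt}+O(e^{-\Gamma t}).\tag{16}$$

*Proof.* We use the Feshbach method, as in Ref. [18]. Write $\mathcal L=-N+iE\Lambda+J\mathcal W$ on $\mathcal H_0$, where $\Lambda=0,\pm1$ labels populations and coherences.

Put $h=\ln(1/J)$ and $\eta=J^{1/4}$. Call the modes $b_{ak}$ with $\nu_k\le\eta$ *soft*, and all other modes *hard*. Let $\mu_q$ be the rate of mode $q$ in $N$, and $n_q$ the largest squared modulus of its coefficients in $L$ and $\bar L$. The condition on the cosine gives $|\theta|\le\sqrt3$ and $|\nu_k-D|\ge\pi T/3$. Equation (3) then yields

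$$\sum_qn_q\lesssim h,\qquad\sum_q\frac{n_q}{\mu_q}\lesssim h,\qquad\sum_{q\ \rm soft}n_q\lesssim\eta,\tag{17}$$

where $\lesssim$ means up to a constant independent of $J$ and $T$. In particular, $\|\mathcal W\|\lesssim h$.

Let $z$ be an intrinsic eigenvalue with $\operatorname{Re}z\ge-\Gamma_1$. Since $-N+iE\Lambda$ is normal, $\zeta=z-isE$ satisfies $|\zeta|\lesssim Jh$ for some $s\in\{0,\pm1\}$. Let $Q$ project on the states of $\mathcal H_0$ with $\Lambda=s$ and no hard quanta. For $s=0$ these have matrix part $\tau_z$, because a vector of $\mathcal H_0$ proportional to the unit matrix contains a $d$ quantum.

The operator $G=(z+N-iE\Lambda)^{-1}(1-Q)$ has norm at most $2/\eta$. The normalized $Q$ component $\varphi$ of the eigenvector therefore obeys

$$(\zeta+N)\varphi=JQ\mathcal W\varphi+J^2Q\mathcal WG\mathcal W\varphi+O(J^3h^3\eta^{-2}).\tag{18}$$

The remainder is $o(J^2)$. Take the scalar product with $\varphi$, and put $\bar N=\langle\varphi,N\varphi\rangle$.

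The first-order term contains two soft operators. One of them can be made to act on $\varphi$ as an annihilator, giving a norm $\lesssim\sqrt{h\bar N}$. The other has norm $\lesssim\sqrt\eta$. This term is thus at most $\bar N/4+O(J^2\eta h)$.

We sort $Q\mathcal WG\mathcal WQ$ by the number of hard quanta in the intermediate state.

- With none, there are four soft operators, and the norm is $\lesssim\eta^2/\eta$.
- With one, there are two soft operators and a sum $\sum n_q/\mu_q$, so the norm is $\lesssim\eta h$.
- With two, there are no soft operators, and the denominators are $\mu_q+\mu_{q'}+N_{\rm soft}+\zeta+iE(s-\Lambda)$. Since $(\mu_q+\mu_{q'})^2\ge4\mu_q\mu_{q'}$, dropping $N_{\rm soft}+\zeta$ costs $\lesssim h^2(\bar N+|\zeta|)$. Extending the sum to all modes then costs $\lesssim\eta h$.

What remains of the second-order term is a number $-\Gamma^{(s)}$. Let $e_s$ be the matrix ($\tau_z$ or $\tau_\mp$) with $\Lambda=s$. By (4), $\Gamma^{(s)}$ is the $e_s$ component of

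$$J^2\sum_{a<b}\int_0^\infty dt\,\Big[w_{ab},\;e^{iE(\Lambda-s)t}\big(w_{ab}e_s\,g(t)^2-e_sw_{ab}\,g(t)^{*2}\big)\Big].$$

Evaluating the commutators gives the Bloch rates

$$\Gamma^{(0)}=\Gamma_1,\qquad\operatorname{Re}\Gamma^{(\pm1)}=\tfrac12\Gamma_1+2J^2\mathcal S(0)\sum_{a<b}(w^z_{ab})^2 .$$

The real part of (18) now gives $\operatorname{Re}z\le-\bar N/2-\Gamma_1/2+o(J^2)$, which proves the first claim. Equation (16) follows from Theorems 1 and 2. ∎

## IV. DISCUSSION AND CONCLUSION

**A sum rule.** Continue the fluctuation-dissipation theorem to $z=-\Theta$. The zero of $1-e^{-i\beta z}$ cancels the pole of $\hat C$. Under the hypothesis of Theorem 2, this gives

$$\hat\chi(-\Theta)=\hat\chi(\Theta)-\mathcal A/T .\tag{19}$$

Equilibrium data thus fix the response function at a point on its second sheet. When all intrinsic rates exceed $\Theta$, (19) is the sum rule

$$\int_0^\infty dt\,\chi(t)\sinh\Theta t=-\frac{\mathcal A}{2T}.$$

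**Electron scattering.** Take $\lambda=\pi T$ in Theorem 2, and define

$$\mathcal G_{ab}(z)=\tfrac12\int_0^\infty dt\,e^{-zt}\langle\{\alpha_t(\gamma_a),\gamma_b\}\rangle .$$

The one-electron scattering matrix is $S=1-2D\mathcal G$. Then $M=iS(\pi T)^{\mathsf T}$, and both vertices in (8) equal $-2i\sqrt{DT}\,\mathcal G(\pi T)^{\mathsf T}$. The fluctuation-dissipation theorem gives the same coefficient as $-2iT[\mathcal G(-\pi T)+\mathcal G(\pi T)^{\mathsf T}]$. Equating the two expressions,

$$S(-\pi T)\,S(\pi T)^{\mathsf T}=1.$$

The inelastic scattering probability, continued to frequency $i\pi T$, therefore vanishes. This is a nonperturbative impurity version of the first-Matsubara-frequency rule of Chubukov and Maslov [19].

**The bosonized limit.** This part relies on standard bosonization and assumes that (13) carries over to the bosonic bath. It is not covered by the proofs above.

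For $J_1=0$ and large $D$, the TC couples to a single Ohmic force $X$, with

$$\langle X_{\rm in}(t)X_{\rm in}\rangle=-\frac K2\left(\frac{\pi T}{\sinh\pi Tt}\right)^2,\qquad X_{\rm out}=X_{\rm in}+\pi K\dot\sigma_z .$$

Use these fields as test operators, and put $c=-K\Theta^2/2$. Gaussian integration by parts gives $R(X_{\rm in},\sigma_z)=R(\sigma_z,X_{\rm out})=-c\hat\chi(\Theta)$. Hence $R(X_{\rm in},X_{\rm out})=c[1-\pi K\Theta\hat\chi(\Theta)]$. Equations (13) and (19) become

$$\mathcal A=-\frac K2\,\frac{\Theta^2\hat\chi(\Theta)^2}{1-\pi K\Theta\hat\chi(\Theta)},\qquad\frac1{\hat\chi(\Theta)}-\frac1{\hat\chi(-\Theta)}=\pi K\Theta .\tag{20}$$

There are three checks on this formula.

1. As $T\to0$, the denominator tends to one. The amplitude is then that of the Shiba tail $-\frac K2\hat\chi(0)^2(\pi T/\sinh\pi Tt)^2$ [4,5].
2. At weak coupling, with $K=8J^2/\pi^2D^2$ and $T\ll D$, it reproduces (15).
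3. At $K=\frac12$ and $\epsilon=0$, $\sigma_z$ is a product of two free Majorana modes of some width $D_0$. Then $C=g^2$, with $D\to D_0$ in (3). A Matsubara sum gives $\hat\chi(\Theta)=4D_0/[\pi(\pi T+D_0)^2]$. Equation (20) yields $\mathcal A=-16T^2D_0^2/(\pi^2T^2-D_0^2)^2$, which is exactly the coefficient $-c_1^2$ in $g^2$. It diverges at $\Theta=2D_0$, where the relaxation rate $2D_0$ crosses $\Theta$.

**Comparison with the DBGA.** For $J_1=\epsilon=0$ and $K<\frac12$, the slowest pole of the expression in Ref. [3] tends to $-(1-K)\Theta$ at low temperature. In the regime of Theorem 4 the exact pole is at $-\Theta$, independently of both screening and assisted tunneling. The width of the tunneling peak is an intrinsic rate, and its ratio to $T$ may well rise steeply on cooling. Theorem 3 shows that the asymptotic decay rate of $C(t)$ cannot follow that rise beyond $2\pi T$.

**Limitations.** The proofs use a Lorentzian band, and we do not obtain the intrinsic rates in closed form. Equation (8) and the bound (14) hold at arbitrary coupling strength, under the stated generic conditions. That the thermal term dominates is proved only in the window of Theorem 4.

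In conclusion, the thermal part of the real-time correlation function of a tunneling center is determined exactly by finite matrices of equilibrium Green's functions. Its leading term bounds the asymptotic decay rate by $2\pi k_BT/\hbar$, and this constant cannot be improved.
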